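# A short proof of efficient likelihood estimation in state space models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Fuh (2006) says that the likelihood equation of a general state space model has a consistent, asymptotically normal root whose covariance is the inverse Fisher information. We show by examples that the printed hypotheses do not imply this. We repair them and give a short, self-contained proof of the full conclusion, for arbitrary hidden state spaces, Markov-dependent observations and vector parameters. The proof rests on Pythagoras' theorem and superadditivity. It uses no filter stability and no Hessian of the observed log-likelihood. It also covers the stochastic volatility model, which the original hypotheses exclude.

## 1. Introduction

### The model and Fuh's theorem

Let $(\mathsf X,m)$ and $(\mathsf Y,Q)$ be σ-finite measure spaces. Write $z=(x,y)$ and $dz=m(dx)Q(dy)$. For $\theta\in\Theta\subset\mathbb R^q$, let $Z_j=(X_j,Y_j)$, $j\ge0$, be a Markov chain with initial density $\nu_\theta(z)=\pi_\theta(x)f_\theta(y\mid x)$ and transition density
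$$k_\theta(z,z')=p_\theta(x,x')\,f_\theta(y'\mid x',y).$$
Here $p_\theta(x,\cdot)$ and $f_\theta(\cdot\mid x',y)$ are finite probability densities. We observe $\mathcal Y_n=\sigma(Y_0,\dots,Y_n)$. The likelihood is
$$\mathcal L_n(\theta)=\int \nu_\theta(z_0)\prod_{j=1}^n k_\theta(z_{j-1},z_j)\,m(dx_0)\cdots m(dx_n),\qquad z_j=(x_j,Y_j),$$
and $\ell_n=\log\mathcal L_n$. Fix a closed ball $B$ of radius $\delta$, interior to $\Theta$ and centred at the true value $\theta_0$. The symbols $P,E,\nu,k,p,f$ without a parameter refer to $\theta_0$.

Fuh [7, Theorem 5] considers the stationary chain under conditions which we summarise as follows.

- **C1.** The chain is irreducible, aperiodic and $w$-uniformly ergodic, with $p_\theta>0$ and $0<\sup_x f_\theta(y'\mid x,y)<\infty$. Two contraction inequalities hold. (They are automatic if $w=1$ and $\sup f_\theta<1$.)
- **C2.** As functions of $\theta$, $p_\theta$ and $\pi_\theta$ are $C^2$, and $f_\theta$ has three derivatives.
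- **C3.** For $i=1,2$ and each $x$, both $\sup_B|\partial^i\pi_\theta|$ and $\sup_B|\partial^ip_\theta(x,\cdot)|$ are $m$-integrable.
- **C4.** For each starting state, $|\partial f_\theta|$ and $|\partial^2f_\theta|$ have finite means under $\theta$, and $\sup_B|\partial^3\log f_\theta|$ has finite mean under $\theta_0$.
- **C5.** The supremum over $\theta\in B$ and $x,x'$ of $\dfrac{f_\theta(Y_0\mid x)f_\theta(Y_1\mid x,Y_0)}{f_\theta(Y_0\mid x')f_\theta(Y_1\mid x',Y_0)}$ has a second moment bounded uniformly in the starting state.

His conclusion is that $\nabla\ell_n=0$ has a consistent sequence of roots with $\sqrt n(\hat\theta_n-\theta_0)\Rightarrow\mathcal N(0,I^{-1})$. The Fisher information $I$ is identified in the proof of his Lemma 6 as
$$I=\lim_{n\to\infty} n^{-1}E\big[\nabla\ell_n(\theta_0)\nabla\ell_n(\theta_0)^\top\big].\tag{1}$$

**As printed, this statement is false.** The three examples in Section 5 satisfy C1–C5 and expose three omissions. Nothing makes $I$ nonsingular, the derivatives of $f_\theta$ are not dominated as those of $p_\theta$ are, and the bounds are not controlled in the starting state. We repair these three points.

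### The result

For a function $g_\theta$, put $g^*=\sup_{\theta\in B}\big(g_\theta+|\nabla g_\theta|+\|\nabla^2g_\theta\|\big)$.

- **(H1)** $p(x,x')>0$ for all $x,x'$. Under $P$ the chain is stationary and mixing in the sense of ergodic theory. No rate is required.
- **(H2)** Each of the functions $\theta\mapsto\nu_\theta(z)$ and $\theta\mapsto k_\theta(z,z')$ is $C^2$ on $B$, and vanishes on $B$ if it vanishes at $\theta_0$.
- **(H3)** There are a finite function $w\ge1$ and constants $0\le\lambda<1$ and $C$ such that $\int\nu^*w\,dz<\infty$ and, for all $z$,
$$\int k^*(z,z')w(z')\,dz'\le Cw(z),\qquad \int k(z,z')w(z')\,dz'\le\lambda w(z)+C.$$

**Theorem 1.** *Assume (H1)–(H3), and put $\Delta_n=n^{-1/2}\nabla\ell_n(\theta_0)$.*

*(a) The limit (1) exists, and $\Delta_n\Rightarrow\mathcal N(0,I)$.*

*(b) For every $R<\infty$,*
$$\sup_{|u|\le R}\Big|\ell_n(\theta_0+u/\sqrt n)-\ell_n(\theta_0)-u\cdot\Delta_n+\tfrac12u^\top Iu\Big|\xrightarrow{P}0 .$$

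*(c) If $I$ is nonsingular, there are $\mathcal Y_n$-measurable $\hat\theta_n$ that solve $\nabla\ell_n=0$ with probability tending to one and satisfy*
$$\sqrt n(\hat\theta_n-\theta_0)=I^{-1}\Delta_n+o_P(1)\Rightarrow\mathcal N(0,I^{-1}).$$

Part (c) is the full conclusion of Fuh's theorem. Condition (H1) follows from C1. Condition (H2) is the smoothness in C2 and C4; its support clause is implicit in C1 and C4, which make $p_\theta$ positive and differentiate $\log f_\theta$.

The repair is (H3). It holds with $w=1$ if C3 is imposed on $f_\theta$ as well as $p_\theta$, uniformly in the starting state. The weight allows these bounds to grow.

For the weight of C1, the last inequality in (H3) costs nothing. Indeed, let $K$ be the transition operator. Then C1 gives $K^lw\le w/2+\text{const}$ for some $l$. Given the other two bounds in (H3), the weight $\sum_{i<l}K^iw$ is comparable to $w$ and satisfies the last inequality.

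We do not use C5, the moment bounds of C4, or the contraction inequalities of C1.

### Previous work and what is new

For finite hidden state spaces, the theorem goes back to Baum and Petrie [1] and Bickel, Ritov and Rydén [3]. Local asymptotic normality is due to Bickel and Ritov [2]. Jensen and Petersen [12], Douc and Matias [5], and Douc, Moulines and Rydén [6] treat compact-type spaces, where $p_\theta$ is bounded above and away from zero. The paper [6] allows autoregression, and Kasahara and Shimotsu [13] extend its method.

The simplest proofs we know follow the route of [3, 6, 12], which has three stages:

1. Prove exponential forgetting for the hidden chain given the data.
2. Approximate the score by a stationary martingale.
3. Prove a locally uniform law of large numbers for the observed Hessian.

Fuh [7] uses iterated random functions instead. Jensen [11] found gaps in that proof and showed that C5 fails in the linear Gaussian model. The replies [8, 9] and the later paper [10] continue with iterated function systems, enlarged in [9, 10] to carry derivatives. The recent preprint [18] likewise adjoins the filter and its derivative to the state.

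What is new here is a proof that needs none of the three stages and no enlarged chain. Its core is Proposition 2, a conditional central limit theorem that needs only (H1) and a second moment. Taking a conditional expectation then transfers the classical expansion of the complete-data likelihood to $\mathcal L_n$.

The transfer follows the idea of Le Cam and Yang [14]. Conditioning blocks on both endpoints is Peligrad's device [15] for Markov chains without observations. The use of positivity in place of a uniform lower bound is in the spirit of van Handel [17]. No theorem from these three papers is used.

Like Fuh's Theorem 5, our result concerns one sequence of roots. We do not treat the global maximiser or the observed information, as [6] does under its different assumptions. Nor do we treat Fuh's separate theorems on strong consistency and Edgeworth expansions.

Besides the ergodic theorem and Fekete's lemma, we use three textbook facts.

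- Normalised sums of stationary, ergodic, square-integrable martingale differences are asymptotically normal [4].
- If $0\le\xi_n\Rightarrow\xi$ and $E\xi_n\to E\xi<\infty$, then $(\xi_n)$ is uniformly integrable.
- Weak convergence in $\mathbb R^q$ is uniform over any uniformly bounded, uniformly Lipschitz class of test functions.

## 2. A conditional central limit theorem

**Proposition 2.** *Assume (H1). Let $\phi_j=\phi(Z_{j-1},Z_j)\in\mathbb R^q$ be square integrable, with $E[\phi_j\mid Z_{j-1}]=0$ and covariance $J$. Put*
$$S_n=n^{-1/2}\sum_{j=1}^n\phi_j,\qquad T_n=E[S_n\mid\mathcal Y_n].$$
*Then $\Sigma=\lim\operatorname{Cov}(S_n-T_n)$ exists, and for every $t\in\mathbb R^q$,*
$$E\big[e^{it\cdot(S_n-T_n)}\mid\mathcal Y_n\big]\to e^{-t^\top\Sigma t/2}\quad\text{in }L^1.\tag{2}$$
*Moreover $\operatorname{Cov}(T_n)\to J-\Sigma$ and $T_n\Rightarrow\mathcal N(0,J-\Sigma)$.*

*Proof.* The martingale central limit theorem gives $S_n\Rightarrow\mathcal N(0,J)$. The last sentence follows from the rest, because $T_n$ is orthogonal to $S_n-T_n$, and (2) gives
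$$Ee^{it\cdot S_n}=e^{-t^\top\Sigma t/2}Ee^{it\cdot T_n}+o(1).$$
Replacing $\phi$ by $t\cdot\phi$, we may assume that $q=1$ and $t=1$.

**Step 1: Pythagoras.** For $a<b$, put
$$U_{a,b}=E\Big[\sum_{a<j\le b}\phi_j\,\Big|\,X_a,X_b,Y_a,\dots,Y_b\Big],\qquad D_{a,b}=\sum_{a<j\le b}\phi_j-U_{a,b}.$$
Let $d_n=ED_{0,n}^2$. Then $d_n\le nJ$ and $D_{a,a+1}=0$.

Take a partition $0=a_0<\dots<a_r=n$, and let $\mathcal H=\sigma(\mathcal Y_n,X_{a_0},\dots,X_{a_r})$. The joint density factors over the blocks. So, given $\mathcal H$, the hidden stretches inside different blocks are independent, and the law of the stretch inside $[a,b]$ depends only on $X_a,X_b,Y_a,\dots,Y_b$.

Thus the variables $D_s=D_{a_{s-1},a_s}$ are independent and centred given $\mathcal H$. On the other hand, $D_{0,n}-\sum_sD_s=\sum_sU_{a_{s-1},a_s}-U_{0,n}$ is $\mathcal H$-measurable. Hence
$$\Big\|D_{0,n}-\sum_sD_s\Big\|_2^2=d_n-\sum_sd_{a_s-a_{s-1}}.\tag{3}$$
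In particular $(d_n)$ is superadditive. By Fekete's lemma, $d_n/n$ has a finite limit $\Sigma$.

**Step 2: the two hidden endpoints do not matter.** Put $W_n=U_{0,n}/\sqrt n$. We claim that
$$\|W_n-T_n\|_2\to0.\tag{4}$$
Let $n\ge4$ and $W_n'=U_{1,n-1}/\sqrt n$. Applying (3) to the partition $0,1,n-1,n$ gives
$$\|W_n-W_n'\|_2\le n^{-1/2}\Big(\|\phi_1+\phi_n\|_2+\sqrt{d_n-d_{n-2}}\Big)\to0.\tag{5}$$
But $W_n$ and $W_n'$ involve different hidden variables. We exploit this by cutting the hidden chain in two places.

Let $\bar p(y,\cdot)$ be the conditional density of $X_1$ given $Y_0=y$. Define a law $\tilde P_n$ for $Z_0,\dots,Z_n$ by replacing the factor $p(x_{j-1},x_j)$ by $\bar p(y_{j-1},x_j)$ for $j=1$ and $j=n$. It has three properties.

(i) The law of $(Y_0,Z_1,\dots,Z_{n-1})$ is the same as under $P$, by the definition of $\bar p$.

(ii) Given $\mathcal Y_{n-1}$, the three objects $X_0$, $(X_1,\dots,X_{n-1})$ and $Z_n$ are independent, because the density factors. So $W_n$ and $W_n'$ are conditionally independent.

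(iii) If $P(A_n)\to0$, then $\tilde P_n(A_n)\to0$. Indeed, since $p>0$,
$$\frac{d\tilde P_n}{dP}=\rho_1\rho_n,\qquad \rho_j=\frac{\bar p(Y_{j-1},X_j)}{p(X_{j-1},X_j)}<\infty\quad\text{a.e.}$$
Under $\tilde P_n$, both $Z_0$ and $Z_{n-1}$ have density $\nu$. Hence $\rho_1$ and $\rho_n$ have a common law that does not depend on $n$. Now use $\tilde P_n(A_n)\le\kappa^2P(A_n)+2\tilde P_n(\rho_1>\kappa)$ with $\kappa$ large.

Let $c_n$ be a median of $W_n$ given $\mathcal Y_{n-1}$ under $\tilde P_n$. Each of the events $W_n\le c_n$ and $W_n\ge c_n$ has conditional probability at least $1/2$. By (i), (ii), (iii) and (5), for every $\varepsilon>0$,
$$P(|W_n'-c_n|>\varepsilon)=\tilde P_n(|W_n'-c_n|>\varepsilon)\le2\tilde P_n(|W_n'-W_n|>\varepsilon)\to0.$$
With (5), this gives $W_n-c_n\to0$ in $P$-probability.

Since $S_n\Rightarrow\mathcal N(0,J)$ and $ES_n^2=J$, the sequence $S_n^2$ is uniformly integrable. By Jensen's inequality, so is $W_n^2$. Let $[\cdot]_\kappa$ denote clipping to $[-\kappa,\kappa]$. As $T_n=E[W_n\mid\mathcal Y_n]$ is the best $\mathcal Y_n$-measurable approximation to $W_n$,
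$$\|W_n-T_n\|_2\le\|W_n-[W_n]_\kappa\|_2+\|[W_n]_\kappa-[c_n]_\kappa\|_2 .$$
Letting $n\to\infty$ and then $\kappa\to\infty$ proves (4).

Thus $S_n-T_n-D_{0,n}/\sqrt n\to0$ in $L^2$. In particular $E(S_n-T_n)^2\to\Sigma$.

**Step 3: independent blocks.** Fix $l$. Partition $[0,n]$ into $\lfloor n/l\rfloor$ blocks of length $l$, followed by blocks of length one, for which $D_s=0$. By (3) and (4),
$$\Big\|S_n-T_n-n^{-1/2}\sum_sD_s\Big\|_2^2\to\Sigma-d_l/l.\tag{6}$$
For the long blocks, $\sigma_s^2=E[D_s^2\mid\mathcal H]$ is a fixed function of block $s$. Mixing makes the block sequence ergodic, so $n^{-1}\sum_s\sigma_s^2\to d_l/l$ almost surely. Taylor's formula gives
$$\Big|E[e^{iD_s/\sqrt n}\mid\mathcal H]-e^{-\sigma_s^2/(2n)}\Big|\le E\Big[\frac{D_s^2}{n}\wedge\frac{|D_s|^3}{n^{3/2}}\,\Big|\,\mathcal H\Big]+\Big(\frac{\sigma_s^2}{n}\wedge\frac{\sigma_s^4}{n^2}\Big).$$
The mean of the right side is the same for all long blocks, and is $o(1/n)$ by dominated convergence. Multiplying over the conditionally independent blocks, we obtain
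$$E\big[e^{i\sum_sD_s/\sqrt n}\mid\mathcal H\big]\to e^{-d_l/(2l)}\quad\text{in }L^1.$$
Condition on $\mathcal Y_n\subset\mathcal H$ and use (6). This gives
$$\limsup_n\big\|E[e^{i(S_n-T_n)}\mid\mathcal Y_n]-e^{-d_l/(2l)}\big\|_1\le(\Sigma-d_l/l)^{1/2}.$$
Letting $l\to\infty$ proves (2). ∎

## 3. The complete data

This section concerns only the fully observed chain. For bounded $u$ and large $n$, its likelihood ratio is
$$L_n(u)=\frac{\nu_\theta}{\nu}(Z_0)\prod_{j=1}^n\frac{k_\theta}{k}(Z_{j-1},Z_j),\qquad\theta=\theta_0+u/\sqrt n .$$
For $j\ge1$, let $\phi_j$, $H_j$ and $M_j$ be $\nabla k/k$, $\nabla^2k/k$ and $k^*/k$, evaluated at $(Z_{j-1},Z_j)$. Define $\phi_0$ and $M_0$ in the same way from $\nu$.

We have $M_j\ge\max(1,|\phi_j|)$, and $EM_j<\infty$ by (H3). Differentiating $\int k_\theta(z,z')\,dz'=1$ and using the support clause of (H2) gives
$$E[\phi_j\mid Z_{j-1}]=0,\qquad E[H_j\mid Z_{j-1}]=0.$$
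By Taylor's formula, for $|h|\le\delta$,
$$0\le \frac{k_{\theta_0+h}}{k}(Z_{j-1},Z_j)\le1+h\cdot\phi_j+|h|^2M_j.\tag{7}$$
Taking $h$ opposite to $\phi_j$ and of length $\delta/\sqrt{M_j}$ yields
$$|\phi_j|^2\le(\delta+1/\delta)^2M_j.\tag{8}$$
The same holds for $j=0$. So Proposition 2 applies, and we use its notation $S_n,T_n,J,\Sigma$.

We need the usual logarithmic expansion. Suppose $\eta_j=\eta(Z_{j-1},Z_j)$ is integrable and $\max_{j\le n}E|r_{nj}|\to0$. Then
$$\sum_{j=1}^n\log\Big(1+\frac{u\cdot\phi_j}{\sqrt n}+\frac{\eta_j+r_{nj}}n\Big)=u\cdot S_n-\tfrac12u^\top Ju+E\eta_1+o_P(1).\tag{9}$$
To see this, write the summands as $\log(1+x_{nj})$. We have $\max_{j\le n}(|\phi_j|^2+|\eta_j|+|r_{nj}|)=o_P(n)$, so $\max_j|x_{nj}|\to0$ in probability. The ergodic theorem gives $\sum_jx_{nj}=u\cdot S_n+E\eta_1+o_P(1)$ and $\sum_jx_{nj}^2=u^\top Ju+o_P(1)$. Now use $\log(1+x)=x-x^2/2+o(x^2)$.

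The transition factors of $L_n(u)$ have this form, with $\eta_j=\frac12u^\top H_ju$ and, for $|u|\le R$,
$$|r_{nj}|\le R^2\sup_{|h|\le R/\sqrt n}\frac{\|\nabla^2k_{\theta_0+h}-\nabla^2k\|}{k}(Z_{j-1},Z_j).$$
The mean of this bound tends to zero by dominated convergence. All the estimates are uniform in $|u|\le R$, and the initial factor tends to one uniformly. Hence
$$\log L_n(u)=u\cdot S_n-\tfrac12u^\top Ju+o_P(1),\quad\text{uniformly on bounded sets.}\tag{10}$$

The next lemma will let us take conditional expectations in (10).

**Lemma 3.** *For every cube $\mathcal U=[-R,R]^q$, the variables $\sup_{u\in\mathcal U}L_n(u)$, for $n$ large, are uniformly integrable.*

*Proof.* We bound the supremum using finitely many products of mean one. By (8), choose $A$ such that $|u|^2\le A$ and $(u\cdot\phi_j)^2\le AM_j$ on $\mathcal U$. Put
$$a_j=1+AM_j/n,\qquad\psi_j=\phi_j/(a_j\sqrt n).$$
Then $|u\cdot\psi_j|\le1$ on $\mathcal U$. By (7), the $j$th factor of $L_n(u)$ is at most $a_j(1+u\cdot\psi_j)\le a_je^{u\cdot\psi_j}$. The product of these last bounds is largest at a vertex $v$ of $\mathcal U$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
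$$0<a_je^{v\cdot\psi_j}\le g_j:=1+\frac{v\cdot\phi_j}{\sqrt n}+\frac{2AM_j}{n}.$$
So it suffices to show that $M_0\prod_{j=1}^ng_j$ is uniformly integrable for each fixed vertex $v$.

Put $w_j=w(Z_j)$, $\beta=(2AC+1)/(1-\lambda)$ and $V_j=1+\beta w_j/n$. Define
$$\gamma_j=E[g_jV_j\mid Z_{j-1}],\qquad F_n=\prod_{j=1}^n\frac{g_jV_j}{\gamma_j},$$
so that $E[F_n\mid Z_0]=1$. With $\eta_j=2AM_j+\beta w_j$, multiplying out and using (H3) gives
$$g_jV_j=1+\frac{v\cdot\phi_j}{\sqrt n}+\frac{\eta_j}n+O\Big(\frac{M_jw_j}{n^{3/2}}\Big),\qquad\gamma_j=1+\frac{E[\eta_j\mid Z_{j-1}]}n+O\Big(\frac{w_{j-1}}{n^{3/2}}\Big).$$
The implied constants are nonrandom, and $EM_jw_j<\infty$. Two applications of (9), the second with $u=0$, give
$$\log F_n=v\cdot S_n-\tfrac12v^\top Jv+o_P(1).$$
Thus $F_n$ has mean one and converges in law to a variable of mean one. It is therefore uniformly integrable.

By (H3) and the choice of $\beta$, we have $E[\eta_j\mid Z_{j-1}]\le(\beta-1)w_{j-1}+\beta C$. So $\gamma_j\le(1+\beta C/n)V_{j-1}$ for large $n$. Telescoping gives
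$$M_0\prod_{j=1}^ng_j\le e^{\beta C}\zeta F_n,\qquad\zeta=M_0(1+\beta w_0).$$
Here $\zeta$ is an integrable function of $Z_0$. Finally, $\zeta F_n\le\kappa F_n+\zeta1_{\{\zeta>\kappa\}}F_n$. The last term has mean $E[\zeta;\zeta>\kappa]$, which is small for large $\kappa$, uniformly in $n$. ∎

## 4. Proof of Theorem 1

Put $I=J-\Sigma$; we check below that it equals (1). Conditional expectations are computed from the conditional density of $X_0,\dots,X_n$. By (H2), simultaneously for all $u$ with $\theta_0+u/\sqrt n\in B$,
$$\Lambda_n(u):=\frac{\mathcal L_n(\theta_0+u/\sqrt n)}{\mathcal L_n(\theta_0)}=E[L_n(u)\mid\mathcal Y_n].$$

**Lemma 4.** *Let $\mathcal U$ be compact, and suppose $\bar L_n=\sup_{\mathcal U}L_n$ is uniformly integrable. Then, uniformly on $\mathcal U$,*
$$\log\Lambda_n(u)=u\cdot T_n-\tfrac12u^\top Iu+o_P(1).$$

*Proof.* Let $G_\kappa(u,s)=\min\{\kappa,\exp(u\cdot s-\frac12u^\top Ju)\}$. By (10) and bounded convergence,
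$$\limsup_nE\sup_{\mathcal U}\big|\Lambda_n(u)-E[G_\kappa(u,S_n)\mid\mathcal Y_n]\big|\le\limsup_nE(\bar L_n-\kappa)^+.$$
The right side tends to zero as $\kappa\to\infty$.

By (2), the conditional law of $S_n-T_n$ given $\mathcal Y_n$ converges weakly to $\mathcal N(0,\Sigma)$, in probability. Indeed, every subsequence has a further subsequence along which, almost surely, the characteristic functions converge for almost every $t$. This suffices for Lévy's continuity theorem.

For fixed $\kappa$, the functions $s\mapsto G_\kappa(u,t+s)$, with $u\in\mathcal U$ and $t\in\mathbb R^q$, are uniformly bounded and uniformly Lipschitz. Hence, uniformly on $\mathcal U$,
$$E[G_\kappa(u,S_n)\mid\mathcal Y_n]=\bar G_\kappa(u,T_n)+o_P(1),$$
where $\bar G_\kappa(u,t)=\int G_\kappa(u,t+s)\,\mathcal N(0,\Sigma)(ds)$.

As $\kappa\uparrow\infty$, $\bar G_\kappa(u,t)$ increases to $\exp(u\cdot t-\frac12u^\top Iu)$. The convergence is uniform on compact sets by Dini's theorem. Since $T_n$ is tight,
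$$\sup_{\mathcal U}\big|\Lambda_n(u)-\exp(u\cdot T_n-\tfrac12u^\top Iu)\big|\xrightarrow{P}0 .$$
Tightness also keeps the exponential bounded away from zero in probability, so we may take logarithms. ∎

**Parts (a) and (b).** On $B$, the gradient of the integrand defining $\mathcal L_n$ is bounded by $(n+1)\nu^*\prod_jk^*$. By (H3), the integral of this bound over $z_0,\dots,z_n$ is at most $(n+1)C^n\int\nu^*w\,dz$. So almost surely $\mathcal L_n$ can be differentiated under the integral sign, and
$$\Delta_n=T_n+n^{-1/2}E[\phi_0\mid\mathcal Y_n].$$
The last term tends to zero in $L^2$, by (8). Proposition 2 now gives (a), with $I=J-\Sigma$. Lemmas 3 and 4 give (b).

**Part (c).** Choose $R_n\to\infty$, with $R_n=o(\sqrt n)$, so slowly that the supremum $e_n$ in (b), taken with $R=R_n$, is still $o_P(1)$. Let $\hat u_n$ be the lexicographically first maximiser of the continuous function $\Lambda_n$ on $|u|\le R_n$. It is $\mathcal Y_n$-measurable.

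The quadratic $u\cdot\Delta_n-\frac12u^\top Iu$ is largest at $u_n=I^{-1}\Delta_n$, which is tight. When $|u_n|\le R_n$, comparing values at $\hat u_n$ and $u_n$ gives
$$\tfrac12(\hat u_n-u_n)^\top I(\hat u_n-u_n)\le2e_n .$$
So $\hat u_n=u_n+o_P(1)$, and $\hat u_n$ is an interior maximiser with probability tending to one. On that event, $\hat\theta_n=\theta_0+\hat u_n/\sqrt n$ solves $\nabla\ell_n=0$. ∎

This completes the proof. The remaining sections are not needed for it.

## 5. Why the printed hypotheses must be changed

In all three examples, $\Theta=(-\frac12,\frac12)$, $\theta_0=0$, and the $Z_j$ are i.i.d. Also $p$ is positive and free of $\theta$, and $\sup f_\theta<1$. So C1 holds with $w=1$, and C3 is trivial. Let $\varphi$ be the standard normal density.

**Example A: singular information.** Take one hidden state and $f_\theta=\varphi$ for all $\theta$. Then C1–C5 hold and $I=0$.

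**Example B: the wrong variance.** Take one hidden state, $f_0=\varphi$, and
$$f_\theta(y)=(1-\theta^2)\varphi(y-\theta)+\theta^2\varphi(y-1/\theta)\qquad(\theta\ne0).$$
For fixed $y$, the second term is smooth in $\theta$, with all derivatives zero at $0$. So C2 holds. C5 is trivial. For each $\theta$, the functions $\partial f_\theta$ and $\partial^2f_\theta$ are bounded in $y$.

For the rest of C4, write $\log f_\theta=\log\varphi(y-\theta)+\log(1-\theta^2)+\log(1+e^b)$, where
$$b=\log\frac{\theta^2}{1-\theta^2}+y(\theta^{-1}-\theta)-\tfrac12(\theta^{-2}-\theta^2).$$
The first three derivatives of $t\mapsto\log(1+e^t)$ are at most $\min(1,e^t)$ in absolute value. Hence
$$|\partial_\theta^3\log(1+e^b)|\le c\,\min(1,e^b)\,(1+|y|)^3|\theta|^{-9}.$$
If $|y|\le1/(4|\theta|)$, then $b\le-1/(4\theta^2)$. Otherwise $|\theta|^{-1}<4|y|$. In both cases $|\partial^3\log f_\theta(y)|\le c'(1+|y|)^{12}$, uniformly in $\theta$. So C4 holds.

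At $\theta=0$ we have $\partial\log f_\theta=y$ and $\partial^2\log f_\theta=-3$. Thus $I=1$. But, with $\bar Y_n$ the sample mean, every consistent sequence of roots satisfies
$$0=\bar Y_n-3\hat\theta_n+O_P(\hat\theta_n^2).$$
Hence $\sqrt n\,\hat\theta_n\Rightarrow\mathcal N(0,1/9)$, not $\mathcal N(0,1)$. Defining the information through the Hessian would predict variance $1/3$, which is also wrong. What fails is the analogue of C3 for $f_\theta$.

**Example C: no normal limit.** Even that analogue is not enough if it holds only for each fixed $x$. Let the $X_j$ be standard Cauchy, and let $Y_j\in\{0,1\}$ with
$$f_\theta(1\mid x)=\tfrac12+\tfrac18(\cos\theta x+2\theta)\in[\tfrac14,\tfrac34].$$
For each $x$, the derivatives of $f_\theta$ and $\log f_\theta$ are bounded in $\theta$. The ratio in C5 is at most $9$. So C1–C5 hold.

The observations are Bernoulli with mean $\mu(\theta)=\frac12+\frac18(e^{-|\theta|}+2\theta)$. This function has positive derivative away from $0$. At $0$ it has left slope $3/8$ and right slope $1/8$. The only possible root solves $\mu(\hat\theta_n)=\bar Y_n$. Therefore
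$$\sqrt n\,\hat\theta_n\Rightarrow8G^+-\tfrac83G^-,\qquad G\sim\mathcal N(0,15/64),$$
and this limit is not normal.

## 6. Two complements

### When integrated bounds suffice

The uniformity in (H3) can be dropped in two cases. The first is estimation of one parameter at a time, the setting announced at the start of [7, Section 5].

**Proposition 5.** *Assume (H1), (H2) and*
$$\int\nu^*\,dz+\iint\nu(z)k^*(z,z')\,dz\,dz'<\infty.$$
*Suppose $\mathcal L_n$ can almost surely be differentiated under the integral sign on $B$. Then Theorem 1(a) holds. Theorem 1(c) holds in each of the following cases.*

*(i) $q=1$.*

*(ii) The densities are positive, and on $B$ the eigenvalues of $\nabla^2\log\nu_\theta(z)$ and $\nabla^2\log k_\theta(z,z')$ are at least $-b_0(y)$ and $-b(y,y')$, respectively. Here $b_0$ is finite and $E|b(Y_0,Y_1)|<\infty$.*

*Proof.* Apart from Lemma 3 and differentiation under the integral sign, we used (H3) only to get $EM_j<\infty$. So (a) and (10) still hold. For a single $u$, $L_n(u)$ has mean one and converges in law to a variable of mean one. It is thus uniformly integrable, and Lemma 4 gives the expansion in (b) at each fixed $u$.

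(i) Let $\varepsilon_n\to0$ so slowly that the largest error in the expansion on the grid $\varepsilon_n\mathbb Z\cap[-1/\varepsilon_n,1/\varepsilon_n]$ is $o_P(\varepsilon_n^2)$. Let $g$ be a grid point nearest to $\Delta_n/I$. With probability tending to one, $g\pm2\varepsilon_n$ are grid points, and the quadratic is smaller there than at $g$ by at least $I\varepsilon_n^2$. So, with probability tending to one, the first maximiser of $\Lambda_n$ on $[g-2\varepsilon_n,g+2\varepsilon_n]$ is interior. It gives the required root.

(ii) Put $\bar b_n=n^{-1}\big(b_0(Y_0)+\sum_{j=1}^nb(Y_{j-1},Y_j)\big)$. The function $\log L_n(u)+\bar b_n|u|^2/2$ is convex. By Hölder's inequality, so is
$$\log\Lambda_n(u)+\bar b_n|u|^2/2-u\cdot\Delta_n.$$
This converges in probability, for each $u$, to a finite nonrandom limit. For convex functions, such convergence is uniform on compact sets [16, Convexity Lemma]. So (b) holds, and (c) follows as before. ∎

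### Stochastic volatility

The motivating example of [7] is the stationary model
$$X_j=\alpha X_{j-1}+\sigma\varepsilon_j',\qquad Y_j=\omega+X_j+\log\varepsilon_j^2 .$$
The noises are independent standard normal, and $\theta=(\omega,\alpha,\sigma)$ with $|\alpha|<1$ and $\sigma>0$. Condition C5 fails, because $\inf_xf_\theta(y\mid x)=0$. Nevertheless, all of Theorem 1 applies.

Conditions (H1) and (H2) are clear. The density of $\log\varepsilon_j^2$ is $(2\pi)^{-1/2}\exp\{(s-e^s)/2\}$, so $\int f^*(y\mid x)\,dy$ is a finite constant. With $a=\sup_B|\alpha|<1$, differentiating the Gaussian density gives
$$p^*(x,x')\le c(1+x^2)\exp\{-c'(|x'|-a|x|)_+^2\}.$$
For $w(z)=e^{|x|}$ it follows that
$$\int k^*(z,z')w(z')\,dz'\le c''(1+x^2)e^{a|x|}\le\tfrac12w(z)+\text{const}.$$
Since $k\le k^*$ and $\pi^*$ has Gaussian tails, (H3) holds.

It remains to show that $I$ is nonsingular. Let $h_j=(Y_j,Y_j^2,Y_{j-1}Y_j)$ and $\mu(\theta)=E_\theta h_1$. With $e=\omega+E\log\varepsilon_1^2$ and $\tau=\sigma^2/(1-\alpha^2)$,
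$$\mu(\theta)=\big(e,\ e^2+\tau+\operatorname{Var}\log\varepsilon_1^2,\ e^2+\alpha\tau\big).$$
Its Jacobian $\mu'(\theta_0)$ is nonsingular. The autocovariances of $h_j$ are summable, so $\operatorname{Cov}(\sum_{j=1}^nh_j)=O(n)$.

The envelopes above have all polynomial moments, so we may differentiate $E_\theta\sum_jh_j$ under the integral sign. For $t\in\mathbb R^3$ this gives
$$n\,\mu'(\theta_0)t=\operatorname{Cov}\Big(\sum_{j=1}^nh_j,\ t\cdot\nabla\ell_n(\theta_0)\Big).$$
By the Cauchy–Schwarz inequality and (1), $|\mu'(\theta_0)t|^2\le\text{const}\cdot t^\top It$. Hence $I$ is positive definite.
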